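\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\D}{{\bf D}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Stab}{\operatorname{Stab}}

\numberwithin{equation}{section}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
 \newtheorem{rem}[thm]{Remark}

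\begin{document}

\title[Categorical entropy of objects on abelian varieties]
{Categorical entropy of objects for Fourier-Mukai transforms on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Categorical entropy, growth filtration, abelian varieties}

\begin{abstract}
We prove that under an autoequivalence of the derived category of an abelian variety, every non-zero object has an exponential growth rate, and that this rate belongs to an explicit finite set of absolute values of eigenvalues. For abelian surfaces we determine the rates which occur.
\end{abstract}

\maketitle

\section{Introduction}
The categorical entropy $h_t(\Phi)$ of Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} is the exponential growth rate of the complexity $\delta_t(G,\Phi^nG)$ of a split generator $G$. Kikuta and Takahashi \cite{KT} conjectured that $h_0(\Phi)=\log\rho(\Phi)$ for autoequivalences of $\D(X)$, where $\rho(\Phi)$ is the spectral radius on the numerical Grothendieck group $N(X)$. This holds for curves \cite{Kikuta}, but not in general \cite{Fan0}. Yoshioka \cite{Y} computed $h_t(\Phi)$ for the autoequivalences of a polarized abelian surface $(X,H)$ which preserve the lattice spanned by $1$, $H$ and the class of a point. He also proved $h_0(\Phi)=\log\rho(\Phi)$ for all composites of equivalences, $f^*$ and $f_*$ ($f$ finite) on abelian surfaces and simple abelian varieties. Recently Yoshida \cite{Yoshida} and Fan \cite{Fan} proved the conjecture for all complex abelian varieties. Yoshida also treats varieties with finite Albanese morphism. Fan shows that $h_t(\Phi)=\log\rho(\Phi)+\tau t$, where $\tau$ is a symplectic translation number, and computes the polynomial entropy.

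All these results concern a generator, which is the fastest growing object. The model for the theory says more. By a theorem of Thurston \cite{Th}, the length of \emph{every} simple closed curve on a surface has a growth rate under a given mapping class, and these rates form a finite set of algebraic integers. Motivated by this, Fan, Filip, Haiden, Katzarkov and Liu \cite{FFHKL} filtered a triangulated category by the growth rates of its objects, measured by mass or by complexity. They left open whether there are only finitely many rates. We prove the analogue of Thurston's theorem for all abelian varieties.

Let $X$ be an abelian variety of dimension $g$ in any characteristic, and let $\Phi$ be a composite of equivalences, $f^*$ and $f_*$ as above. To $\Phi$ we attach numbers $\alpha_1\ge\dots\ge\alpha_g\ge1$ and $\kappa$, where $\kappa=1$ for an equivalence. Theorem \ref{thm:main} shows that for \emph{every} non-zero $E\in\D(X)$ the following limit exists, and
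\[
h_t(\Phi,E):=\lim_{n\to\infty}\frac1n\log\delta_t(G,\Phi^nE)
=\log\bigl(\kappa\,\alpha_1^{\pm1}\cdots\alpha_g^{\pm1}\bigr)+\tau t .
\]
Only the signs depend on $E$. In the semisimple case we obtain the complexity of $\Phi^nE$ up to a bounded factor. Each number $\kappa\prod\alpha_j^{\pm1}$ is the absolute value of an eigenvalue on $N(X)$, and $E=G$ gives the largest one (Proposition \ref{prop:GY}). So the formula $h_t(\Phi)=\log\rho(\Phi)+\tau t$ is a special case, and it also holds in positive characteristic and for the non-invertible functors above.

For autoequivalences of complex abelian surfaces we determine which rates occur. The answer depends on whether $\rho(\Phi)$ is a quadratic unit or a Salem number (Theorem \ref{thm:surface}). This classifies the pseudo-Anosov autoequivalences in the sense of \cite{FFHKL}. For $g\ge3$ we do not decide which choices of signs occur for a given $\Phi$.

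The proofs in \cite{Y}, \cite{Yoshida} and \cite{Fan} use that $G$ can be taken to be a sum of line bundles, so that $\Phi^nG$ is controlled by numerical classes. This fails for a general object, whose class may even be zero. Instead we extend the complexity of the transforms of $E$ to a continuous function on a real Lie group, by means of the cohomological rank functions of Jiang and Pareschi \cite{JP}. The main point is that along every split torus this function is uniformly comparable to a Laurent polynomial with non-negative coefficients (Proposition \ref{prop:torus}).

\section{Fourier-Mukai transforms on an abelian variety}
\subsection{Notation.}
The base field is algebraically closed, and all functors are derived. Let $A,B$ be objects of the bounded derived category $\D(Y)$ of a smooth projective variety. The complexity $\delta_t(A,B)$ is the infimum of $\sum_ie^{n_it}$ over all ways of writing $B$ as a direct summand of a successive extension of $A[n_1],\dots,A[n_l]$. We set
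\[
\delta_t'(A,B):=\sum_i\dim\Hom(A,B[i])e^{-it},\quad
\delta:=\delta_0,\quad \delta':=\delta'_0,\quad h^*(B):=\delta'(\cO_Y,B).
\]
An exact functor does not increase $\delta$, and
\begin{equation}\label{eq:basic}
\delta'(E,B)\le\delta(A,B)\delta'(E,A),\qquad
\delta'(B,E)\le\delta(A,B)\delta'(A,E).
\end{equation}
We write $a\asymp b$ if $C^{-1}b\le a\le Cb$ for a constant $C>0$.

\begin{prop}[{\cite[Thm. 4]{Or2} and \cite[proof of Thm. 2.7]{DHKK}}]\label{prop:DHKK}
If $H$ is very ample, then $G:=\bigoplus_{j=0}^{\dim Y}\cO_Y(jH)$ is a split generator. For each $t$ we have $\delta_t(G,E)\asymp\delta_t'(G,E)$ uniformly in $E$.
\end{prop}

From now on $G$ is this generator, and $X,Y,Y'$ are abelian varieties of dimension $g$. Let $\cS:\D(Y)\to\D(\widehat Y)$ be the Fourier transform \cite{Mu1}. We identify $\NS(Y)_\R$ with the symmetric part of $\Hom(Y,\widehat Y)_\R$ by $L\mapsto\phi_L$, and set $\chi(\beta):=(\beta^g)/g!$. For $z=(y,P)\in Y\times\widehat Y$ we set $T_z(E):=t_{y*}E\otimes P$, and
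\[
\delta^{\gen}(A,B):=\min_z\delta'(T_zA,B),\qquad h^{\gen}(B):=\delta^{\gen}(\cO_Y,B).
\]
By semicontinuity, $\delta'(T_zA,B)$ is bounded in $z$, and the minimum is attained on a dense open set. In particular $h^{\gen}(B)$ is the sum of the ranks of the cohomology sheaves of $\cS(B)$.

\begin{lem}\label{lem:gen}
$\delta^{\gen}(G,E)\asymp\delta(G,E)$ uniformly in $E$.
\end{lem}

\begin{proof}
The number $\delta(T_zG,G)=\delta(G,T_z^{-1}G)\asymp\delta'(T_zG,G)$ is bounded in $z$. By \eqref{eq:basic} we get $\delta'(G,E)\le C\delta'(T_zG,E)$ for all $z$. The claim follows from Proposition \ref{prop:DHKK}.
\end{proof}

\subsection{Semi-homogeneous bundles and rank functions}
For $\beta\in\NS(Y)_\Q$, let $Z_\beta\subset Y\times\widehat Y$ be the image of $(b,b\beta)$, where $b$ is a sufficiently divisible integer. The slope of a bundle $V$ is $c_1(V)/\rk V$.

\begin{prop}[{\cite[\S\S 4, 6, 7]{Mu0}}]\label{prop:Mukai}
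Let $\beta\in\NS(Y)_\Q$.
\begin{enumerate}
\item A non-zero coherent sheaf $V$ is a semi-homogeneous bundle of slope $\beta$ if and only if $T_zV\cong V$ for all $z\in Z_\beta$.
\item There is a simple semi-homogeneous bundle $V_\beta$ of slope $\beta$, unique up to tensoring with $P\in\widehat Y$. We have $\ch V_\beta=(\rk V_\beta)e^\beta$, and $Z_\beta\to Y$ has degree $(\rk V_\beta)^2$.
\item Every semi-homogeneous bundle of slope $\beta$ is a successive extension of bundles $V_\beta\otimes P$, $P\in\widehat Y$.
\end{enumerate}
\end{prop}

For $E\in\D(Y)$ we set
\[
f_E(\beta):=\delta^{\gen}(V_\beta,E)/\rk V_\beta .
\]
Up to the sign of $\beta$, this is the sum of the cohomological rank functions of \cite{JP}; see \cite{AP} for the description by semi-homogeneous bundles. The next lemma is essentially contained in these papers. We give a proof in the generality that we need.

\begin{lem}\label{lem:f}
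\begin{enumerate}
\item $f_{\pi^*E}(\pi^*\beta)=(\deg\pi)f_E(\beta)$ for an isogeny $\pi:Y'\to Y$.
\item $f_L(\beta)=|\chi(c_1(L)-\beta)|$ for a line bundle $L$, and $f_E\le\delta(G,E)f_G$.
\item $f_E$ extends to a continuous function on $\NS(Y)_\R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A homogeneous bundle $W$ is the Fourier transform of a sheaf $M$ of length $\rk W$, and $h^*(A\otimes W)=h^*(\cS(A)\otimes M)$. A general translate of $M$ is supported where the cohomology sheaves of $\cS(A)$ are locally free. Hence $h^{\gen}(A\otimes W)=(\rk W)h^{\gen}(A)$. Taking $W=\pi_*\cO_{Y'}$, we get $h^{\gen}(\pi^*A)=(\deg\pi)h^{\gen}(A)$.

Let $V$ be any semi-homogeneous bundle of slope $\beta$, so that $\delta^{\gen}(V,E)=h^{\gen}(V^\vee\otimes E)$. Let $[b]$ be the multiplication by $b$, and assume that $b^2\beta=c_1(L)$. Then $[b]^*V\otimes L^{-1}$ is homogeneous, and therefore
\begin{equation}\label{eq:JP}
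\delta^{\gen}(V,E)/\rk V=b^{-2g}h^{\gen}([b]^*E\otimes L^{-1}).
\end{equation}
Thus any such $V$ computes $f_E(\beta)$. Using $\pi^*V_\beta$ on $Y'$, we get (1).

(2) A non-degenerate line bundle has only one non-zero cohomology group, and a general twist of a degenerate one is acyclic. So (2) follows from \eqref{eq:JP} and \eqref{eq:basic}.

(3) Fix a bounded set of rational classes. Take $m$ such that $mH-\beta$ is ample for all $\beta$ in it, and set $G':=G(mH)$. Assume first that $\beta'-\beta$ is ample. For divisible $b$ there is an exact sequence $0\to L'\to L\to Q\to0$, where $L,L'$ are line bundles of classes $-b^2\beta,-b^2\beta'$. Since $[b]^*G'\otimes L$ and $[b]^*G'\otimes L'$ have no higher cohomology,
\[
\begin{split}
|f_E(\beta)-f_E(\beta')|&\le b^{-2g}h^{\gen}([b]^*E\otimes Q)
\le b^{-2g}\delta(G',E)h^{\gen}([b]^*G'\otimes Q)\\
&=\delta(G',E)\bigl(f_{G'}(\beta)-f_{G'}(\beta')\bigr).
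\end{split}
\]
Two arbitrary classes at distance $\epsilon$ can both be compared in this way with a third class at distance $O(\epsilon)$. By (2), $f_E$ is Lipschitz on bounded sets.
\end{proof}

\subsection{The action of Fourier-Mukai transforms}
An element of $\Hom(Y\times\widehat Y,Y'\times\widehat{Y'})_\R$ is called isometric if
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}^{-1}=
\begin{pmatrix}\hat d&-\hat b\\-\hat c&\hat a\end{pmatrix}.
\]

\begin{thm}[{\cite[\S 2]{Or1}}]\label{thm:Orlov}
For an equivalence $\Psi:\D(Y)\to\D(Y')$ there is an isometric isomorphism of abelian varieties $\gamma_\Psi:Y\times\widehat Y\to Y'\times\widehat{Y'}$ such that $\Psi\circ T_z\cong T_{\gamma_\Psi(z)}\circ\Psi$ for all $z$.
\end{thm}

\begin{defn}\label{defn:adm}
A functor is \emph{admissible} if it is given as a composite of equivalences between derived categories of abelian varieties and pull-backs by isogenies. For an equivalence we set $\kappa_\Psi:=1$. For an isogeny $\pi$ we set $\gamma_{\pi^*}:=\diag(\pi^{-1},\hat\pi)$ and $\kappa_{\pi^*}:=\sqrt{\deg\pi}$. For a composite, $\gamma_\Psi$ and $\kappa_\Psi$ are the products over the factors.
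\end{defn}

Since $\pi_*\cong\cS^{-1}\hat\pi^*\cS$ \cite{Mu1}, the functor $\pi_*$ is admissible and $\gamma_{\pi_*}=\gamma_{\pi^*}^{-1}$. Hence all the endofunctors considered in \cite{Y} are admissible.

We now fix $X$ and $H$. For $Y$ isogenous to $X$, the degree is a non-negative polynomial function on $\Hom(X,Y)_\R$, and we set $\nu:=\sqrt{\deg}$. Let $\cL(Y)\subset\Hom(X,Y\times\widehat Y)_\R$ be the set of $u=(x,\beta x)$, where $x\in\Hom(X,Y)_\R$ is invertible and $\beta\in\NS(Y)_\R$. We define a continuous function on $\cL(Y)$ by
\[
F_E(u):=\nu(x)f_E(\beta).
\]
The following extends the transformation formula of \cite{JP} for $\cS$.

\begin{prop}\label{prop:equiv}
Let $\Psi:\D(Y)\to\D(Y')$ be admissible. Then $\gamma_\Psi$ identifies a dense open subset of $\cL(Y)$ with a dense open subset of $\cL(Y')$, and
\[
F_{\Psi E}(\gamma_\Psi u)=\kappa_\Psi F_E(u)
\]
whenever both sides are defined.
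\end{prop}

\begin{proof}
An isometric $\gamma$ preserves the condition $\hat xy=\hat yx$ on pairs $(x,y)$. So $\gamma(x,\beta x)\in\cL(Y')$ if and only if $\deg(a+b\beta)\ne0$. For a polarization $\phi$ of $Y$, the class
\[
(a+ib\phi)\phi^{-1}(\hat a-i\phi\hat b)=a\phi^{-1}\hat a+b\phi\hat b
\]
is ample. Hence the polynomial $\deg(a+b\beta)$ does not vanish at $\beta=i\phi$. The same applies to $\gamma^{-1}$, and the first claim follows.

By continuity it suffices to prove the formula for each factor of $\Psi$ and for rational $u$. For a pull-back it is Lemma \ref{lem:f} (1). Let $\Psi$ be an equivalence. After scaling, $u$ is an isogeny $X\to Z_\beta$, and Proposition \ref{prop:Mukai} (2) gives
\begin{equation}\label{eq:F}
F_E(u)=\sqrt{\deg(u:X\to Z_\beta)}\;\delta^{\gen}(V_\beta,E).
\end{equation}
Write $\gamma_\Psi u=(x',\beta'x')$, so that $\gamma_\Psi$ maps $Z_\beta$ isomorphically onto $Z_{\beta'}$. By Proposition \ref{prop:Mukai} (1), the cohomology sheaves of $W:=\Psi V_\beta$ are semi-homogeneous of slope $\beta'$. Let $i\le j$ be the lowest and the highest degree of $W$. Then
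\[
\Hom(W,W\otimes P[i-j])=\Hom(H^j(W),H^i(W)\otimes P)
\]
is non-zero for some $P$, by Proposition \ref{prop:Mukai} (3). This group is of the form $\Hom(V_\beta,T_zV_\beta[i-j])$, so $i=j$. Since $W$ is simple, we may take $V_{\beta'}=W[i]$. Theorem \ref{thm:Orlov} gives $\delta^{\gen}(V_{\beta'},\Psi E)=\delta^{\gen}(V_\beta,E)$, and \eqref{eq:F} proves the formula.
\end{proof}

\subsection{The complexity as a function on a Lie group}
Let $R:=\End(X)_\R$, with the Rosati involution $\dagger$ of $H$. It is a product of matrix algebras over $\R$, $\C$ or $\mathbb H$, and $\dagger$ is the conjugate transpose. We identify $\widehat X$ with $X$ up to isogeny by $\phi_H$. Then $\NS(X)_\R=\{\beta\in R\mid\beta^\dagger=\beta\}$, $H=1$, the ample classes are the positive definite ones, and $\nu(\beta)=|\chi(\beta)|/\chi(H)$.

The isometric elements form a group $U\subset \operatorname{GL}_2(R)$, which was studied in \cite{Po}. It is a product of connected groups $\operatorname{Sp}(2n,\R)$, $\operatorname{U}(n,n)$ and $\operatorname{SO}^*(4n)$. Let $\varepsilon_1,\dots,\varepsilon_r\in R$ be the diagonal matrix units. They are nef classes, and the elements
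\[
A(s):=\diag\Bigl(\sum_ie^{s_i}\varepsilon_i,\ \sum_ie^{-s_i}\varepsilon_i\Bigr),\qquad s\in\R^r,
\]
form the identity component of a maximal split torus of $U$.

The Tate module gives a faithful $2g$-dimensional complex representation of $R$ whose determinant is $\deg$. On $\NS(X)_\R$ this determinant is the square of a polynomial. Hence $\varepsilon_i$ has even rank $2m_i$, and
\begin{equation}\label{eq:m}
\chi\Bigl(\sum_iy_i\varepsilon_i\Bigr)=\chi(H)\prod_iy_i^{m_i},\qquad \sum_im_i=g .
\end{equation}

\begin{lem}[{cf. \cite{Po}}]\label{lem:dense}
The elements $\gamma_\Psi$, for admissible endofunctors $\Psi$ of $\D(X)$, form a dense subgroup of $U$. The lower triangular ones are dense in the lower triangular subgroup.
\end{lem}

\begin{proof}
They form a group because $\gamma_{\pi_*}=\gamma_{\pi^*}^{-1}$. It contains $\diag(q^{-1},q^\dagger)$ for $q\in\End(X)_\Q^\times$. Tensoring with line bundles gives $\left(\begin{smallmatrix}1&0\\ \beta&1\end{smallmatrix}\right)$ for integral $\beta$, and conjugation gives it for rational $\beta$. This proves the second claim. Conjugation by the matrix $\pm\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ of $\phi_H^*\cS$ gives the upper triangular subgroup. So the closure contains a neighbourhood of $1$, and $U$ is connected.
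\end{proof}

For $u=(x,y)\in R^2$ we set $|u|:=\nu(x^\dagger x+y^\dagger y)^{1/2}$. Under $u\mapsto uq$ $(q\in R^\times)$, both $|u|$ and $F_E(u)$ are multiplied by $\nu(q)$. So we can always normalize $u$ to lie in the compact set $x^\dagger x+y^\dagger y=1$. For $\eta\in U$, let $|\eta|$ be the maximum of $|\eta u|$ on this set. It is continuous in $\eta$, and is bounded by a polynomial in the entries of $\eta$.

\begin{defn}
For $E\in\D(X)$ and $\gamma\in U$, we set
\[
M_E(\gamma):=\sup_{u\in\cL(X)}F_E(u)/|\gamma u| .
\]
\end{defn}

\begin{lem}\label{lem:M}
\begin{enumerate}
\item $M_E(1)\asymp\delta(G,E)$ uniformly in $E$.
\item $|\eta|^{-1}M_E(\gamma)\le M_E(\eta\gamma)\le|\eta^{-1}|M_E(\gamma)$. In particular $M_E$ is continuous.
\item $M_{\Psi E}(\gamma)=\kappa_\Psi M_E(\gamma\gamma_\Psi)$ for an admissible endofunctor $\Psi$.
\item Let $\Omega\subset\NS(X)_\R$ be a compact set containing $0,H,\dots,gH$. Then, uniformly in $E$ and in lower triangular $\gamma\in U$,
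\[
M_E(\gamma)\asymp\max_{\beta\in\Omega}F_E(\gamma^{-1}(1,\beta)).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:f} (2),
\[
F_E(x,y)\le\delta(G,E)\chi(H)\sum_{j=0}^g\nu(jx-y)\le C\delta(G,E)|(x,y)|.
\]
On the other hand $\sum_jF_E(1,jH)=\delta^{\gen}(G,E)\asymp\delta(G,E)$ by Lemma \ref{lem:gen}. This proves (1), and (4) for $\gamma=1$. Claim (2) follows from $|\eta u|\le|\eta||u|$, and (3) from Proposition \ref{prop:equiv}. Applying the case $\gamma=1$ of (4) to $\Psi E$, we get (4) for $\gamma=\gamma_\Psi$ with the same constants. The general case follows from Lemma \ref{lem:dense} and continuity.
\end{proof}

\section{Computation of entropy}\label{sect:computation}

We set $m:=(m_1,\dots,m_r)$ and $\Xi:=\{2k-m\mid k\in\Z^r,\ 0\le k_i\le m_i\}$. The computation rests on the following estimate.

\begin{prop}\label{prop:torus}
For every $E\in\D(X)$ and $\eta\in U$ there are $c_\xi\ge0$ $(\xi\in\Xi)$ such that
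\[
M_E(A(s)\eta)\asymp\sum_{\xi\in\Xi}c_\xi e^{\xi\cdot s}\qquad(s\in\R^r).
\]
The implied constants depend only on $(X,H)$ and the $\varepsilon_i$.
\end{prop}

\begin{proof}
Let $\mathcal P$ be the set of polynomials in $x_1,\dots,x_r$ with non-negative coefficients and of degree at most $g$ in each variable. We use the following observation three times. Assume that $B_j\to B$ pointwise on $\R_{>0}^r$, and that $C^{-1}p_j\le B_j\le Cp_j$ with $p_j\in\mathcal P$ on sets which increase to $\R_{>0}^r$. Evaluating at $(1,\dots,1)$, we see that the coefficients of the $p_j$ are bounded. So $C^{-1}p\le B\le Cp$ for some $p\in\mathcal P$.

Let $\omega_1,\dots,\omega_r$ be rational ample classes, and set
\[
B(x):=\max\Bigl\{f_E\Bigl(\sum_iy_i\omega_i\Bigr)\ \Big|\ |y_i|\le x_i\Bigr\}.
\]
Let $B_b(x)$ be the same maximum over $y\in b^{-1}\Z^r$. For divisible $b$ we have $b\omega_i=c_1(L_i)$ with $L_i$ very ample. By \eqref{eq:JP}, a general $P\in\widehat X$ satisfies
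\[
f_E\Bigl(\sum_i\frac{a_i}b\omega_i\Bigr)=b^{-2g}h^*([b]^*E\otimes P\otimes L_1^{-a_1}\otimes\dots\otimes L_r^{-a_r})
\]
for all integers $|a_i|\le b^2$. By Proposition \ref{prop:appendix} in the Appendix, $B_b$ is comparable to an element of $\mathcal P$ on $[gr/b,b]^r$, with a constant independent of $b$, $E$ and $\omega_i$. Since $f_E$ is continuous, we can let $b\to\infty$ and then $\omega_i\to\varepsilon_i$. Thus for $\omega_i=\varepsilon_i$ we have $B\asymp p$ with $p\in\mathcal P$, uniformly in $E$.

By Lemma \ref{lem:f} (2) and \eqref{eq:m}, $B(x)=O(\prod_i(1+x_i)^{m_i})$. Hence $p$ has degree at most $m_i$ in $x_i$. Lemma \ref{lem:M} (4), with $\Omega=\{\sum y_i\varepsilon_i\mid|y_i|\le g\}$, gives
\[
M_E(A(s))\asymp e^{-m\cdot s}B(ge^{2s_1},\dots,ge^{2s_r}).
\]
This is the claim for $\eta=1$. Since the constants do not depend on $E$, Lemma \ref{lem:M} (3) gives the claim for $\eta=\gamma_\Psi$ with the same constants. For general $\eta$ we apply Lemma \ref{lem:dense} and the observation to $e^{m\cdot s}M_E(A(s)\eta)$, regarded as a function of $x_i=e^{2s_i}$.
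\end{proof}

Let $\Phi$ be an admissible endofunctor of $\D(X)$. By the Jordan decomposition in $U$, there is $\eta\in U$ such that
\begin{equation}\label{eq:Jordan}
\eta\gamma_\Phi\eta^{-1}=\gamma_e\,A(\ell)\,e^{N}.
\end{equation}
Here the three factors commute, $\gamma_e$ lies in a compact subgroup, and $N$ is nilpotent. We apply the Jacobson-Morozov theorem to $N$ in the centralizer of $A(\ell)$, which is reductive. Since maximal split tori are conjugate, we may then assume that there is $\ell'\in\R^r$ with
\begin{equation}\label{eq:JM}
A(y\ell')NA(-y\ell')=e^{-2y}N\qquad(y\in\R).
\end{equation}

\begin{defn}\label{defn:Lambda}
Let $\alpha_1\ge\dots\ge\alpha_g\ge1$ be the numbers $e^{|\ell_i|}$, each repeated $m_i$ times. Equivalently, the absolute values of the $4g$ roots of the characteristic polynomial of $\gamma_\Phi\in\End(X\times\widehat X)_\Q$ are $\alpha_j^{\pm1}$, each taken twice. We set
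\[
\Lambda(\Phi):=\{\kappa_\Phi\,\alpha_1^{\pm1}\cdots\alpha_g^{\pm1}\}
=\{\kappa_\Phi e^{\xi\cdot\ell}\mid\xi\in\Xi\},
\]
where the signs are independent.
\end{defn}

\begin{thm}\label{thm:main}
Let $X$ be an abelian variety and $\Phi$ an admissible endofunctor of $\D(X)$, for example an autoequivalence. There are $\tau\in\R$ and $d\ge0$ with the following properties.
\begin{enumerate}
\item For every non-zero $E\in\D(X)$ there is $\lambda(E)\in\Lambda(\Phi)$, $\lambda(E)\ge1$, such that
\[
C^{-1}\lambda(E)^ne^{n\tau t}\le\delta_t(G,\Phi^nE)\le Cn^d\lambda(E)^ne^{n\tau t}
\qquad(n\ge1,\ t\in\R),
\]
where $C$ does not depend on $n$. In particular
\[
h_t(\Phi,E)=\log\lambda(E)+\tau t .
\]
\item If $\gamma_\Phi$ is semisimple, then $d=0$. Moreover there are $c_\lambda(E)\ge0$ such that, uniformly in both $E$ and $n\ge0$,
\[
\delta(G,\Phi^nE)\asymp\sum_{\lambda\in\Lambda(\Phi)}c_\lambda(E)\lambda^n .
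\]
\end{enumerate}
\end{thm}

\begin{rem}
The number $\tau$ is the slope of $h_t(\Phi)$. For autoequivalences over $\C$ it is computed in \cite{Y} in the case treated there, and in \cite{Fan} in general.
\end{rem}

\begin{proof}
(I). We first reduce to $t=0$. For equivalences this step is in \cite{Fan}. Consider the following condition on a pair of objects $(W,W')$:
\begin{equation}\label{eq:vanish}
\Hom(T_zW,W'[i])=0\quad\text{for all $z$ and all $i>g$}.
\end{equation}
Equivalences preserve it by Theorem \ref{thm:Orlov}. So does the pull-back by an isogeny $\pi$, since $T_z\pi^*W$ is of the form $\pi^*T_{z'}W$ and $\pi_*\cO$ is a successive extension of algebraically trivial line bundles. Hence \eqref{eq:vanish} holds for $W=\Phi^n(\cO_x)$ and $W'=\Phi^n(\cO_{x'})$, for all points $x,x'$.

It follows that $\cS((t_{y*}W)^\vee\otimes W')$ lies in degrees $\le g$ for all $y$. Since $\cS^{-1}$ is right $t$-exact, the same holds for $(t_{y*}W)^\vee\otimes W'$. So if some derived fibre of $W$ is non-zero in degree $i$, and some derived fibre of $W'$ is non-zero in degree $j$, then $j-i\le g$. Therefore all derived fibres of the kernel of $\Phi^n$ lie in one interval of degrees $[i_n,i_n+g]$, and $\Phi^n$ sends sheaves to complexes in degrees $[i_n,i_n+2g]$.

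As $\Phi^{n+n'}(\cO_X)\ne0$, we get $|i_{n+n'}-i_n-i_{n'}|\le4g$. Thus $i_n+n\tau$ is bounded for some $\tau\in\R$. For fixed $E$ and $t$, Proposition \ref{prop:DHKK} now gives $\delta_t(G,\Phi^nE)\asymp e^{n\tau t}\delta(G,\Phi^nE)$.

(II). By Proposition \ref{prop:torus}, for each $n\ge0$ there are $c_\xi(n)\ge0$ such that
\[
M_E(A(s)e^{nN}\eta)\asymp p_n(s):=\sum_{\xi\in\Xi}c_\xi(n)e^{\xi\cdot s}.
\]
By Lemma \ref{lem:M} and \eqref{eq:Jordan}, we have
\begin{equation}\label{eq:orbit}
\delta(G,\Phi^nE)\asymp\kappa_\Phi^nM_E(\gamma_\Phi^n)
\asymp\kappa_\Phi^nM_E(A(n\ell)e^{nN}\eta)\asymp\kappa_\Phi^np_n(n\ell),
\end{equation}
uniformly in $E$ and $n$. If $\gamma_\Phi$ is semisimple, then $N=0$ and we can take $p_n=p_0$. This proves (2).

In general, $p_0\ne0$ if $E\ne0$. We set
\[
\theta:=\max\{\xi\cdot\ell\mid c_\xi(0)\ne0\},\qquad\lambda(E):=\kappa_\Phi e^{\theta}.
\]
Take $d$ with $|e^{-nN}|=O(n^d)$. Since $e^{nN}$ commutes with $A(n\ell)$, Lemma \ref{lem:M} (2) gives $p_n(n\ell)\le Cn^dp_0(n\ell)$. This is the upper bound in (1). As $\Phi^nE\ne0$, it also shows that $\lambda(E)\ge1$.

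(III). It remains to prove the lower bound. Let $s=x\ell+y\ell'$ with $e^{2y}\ge n$. By \eqref{eq:JM}, $A(s)e^{nN}=\exp(ne^{-2y}N)A(s)$, and the first factor on the right stays in a compact set. Hence
\begin{equation}\label{eq:pn}
p_n(x\ell+y\ell')\asymp p_0(x\ell+y\ell'),
\end{equation}
uniformly in $n$, $x$ and such $y$. Set
\[
\theta':=\max\{\xi\cdot\ell'\mid c_\xi(0)\ne0,\ \xi\cdot\ell=\theta\}.
\]
We fix $n$, divide \eqref{eq:pn} by $e^{x\theta+y\theta'}$, and let first $x\to\infty$ and then $y\to\infty$. The right hand side has a finite positive limit. So the limit of the left hand side is finite, and it is the sum of the $c_\xi(n)$ with $\xi\cdot\ell=\theta$ and $\xi\cdot\ell'=\theta'$. This sum is therefore at least some $c>0$ independent of $n$. Thus $p_n(n\ell)\ge ce^{n\theta}$, and \eqref{eq:orbit} completes the proof.
\end{proof}

\begin{cor}\label{cor:filtration}
The objects with $\lambda(E)\le\lambda$, together with $0$, form a $\Phi$-invariant thick subcategory. The resulting filtration of $\D(X)$ has at most $2^g$ steps, and at most $2^{g-1}$ steps if $\Phi$ is an autoequivalence.
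\end{cor}

\begin{proof}
The function $\delta'(G,\cdot)$ is additive on direct sums and subadditive on triangles. If $\kappa_\Phi=1$, then opposite choices of signs give reciprocal numbers, and $\lambda(E)\ge1$.
\end{proof}

This is the growth filtration of \cite{FFHKL} for the complexity. It is also the filtration by mass growth for any stability condition whose mass is comparable to $\delta(G,\cdot)$. By \cite{Yoshida}, this includes those which satisfy a mass-Hom bound.

\begin{rem}
The set $\Lambda(\Phi)$ cannot be made smaller in general. Let $X$ be a product of $g$ elliptic curves and $\Phi=f^*$, where $f=(n_1,\dots,n_g)$ for distinct primes $n_j$. Then $\Lambda(\Phi)$ consists of the $2^g$ numbers $\prod_{j\in J}n_j^2$. Each is the rate of a line bundle which has degree $1$ on the factors in $J$ and is trivial on the others. The example $\Phi=\otimes\cO_X(H)$ shows that the factor $n^d$ is needed.
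\end{rem}

\begin{rem}
Assume that $\End(X)=\Z$, so that $U=\operatorname{SL}(2,\R)$. Let $\Phi$ be an autoequivalence such that $\gamma_\Phi$ has an eigenvector $(1,y_0)$ with eigenvalue $\pm\alpha^{-1}$, $\alpha>1$. With $\eta_0=\left(\begin{smallmatrix}1&0\\-y_0&1\end{smallmatrix}\right)$, the matrices $\eta_0\gamma_\Phi^n\eta_0^{-1}A(n\log\alpha)$ are bounded. So Lemma \ref{lem:M} gives
\[
\delta(G,\Phi^nE)\asymp\alpha^{gn}\max\{f_E(yH)\mid|y-y_0|\le g\alpha^{-2n}\}.
\]
Thus $\lambda(E)=\alpha^{g-2k}$, where $k$ is the order of vanishing of $f_E$ at the irrational class $y_0H$. Theorem \ref{thm:main} says that this order exists and is an integer with $0\le k\le g/2$.
\end{rem}

\subsection{A Gromov-Yomdin type theorem for all objects}

\begin{prop}\label{prop:GY}
Let $\Phi$ be an admissible endofunctor of $\D(X)$. Every element of $\Lambda(\Phi)$ is the absolute value of an eigenvalue of $\Phi$ on $N(X)$. In particular every $\lambda(E)$ is an algebraic integer. Moreover
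\[
\lambda(G)=\rho(\Phi)=\kappa_\Phi\alpha_1\cdots\alpha_g,\qquad h_t(\Phi)=\log\rho(\Phi)+\tau t .
\]
\end{prop}

\begin{proof}
For $v\in N(X)_\R$ we set $f_v(\beta):=|\int_Xe^{-\beta}\ch(v)|$, and define $F_v$ and $M_v$ as before. For rational $\beta$ we have $f_v(\beta)=|\chi(V_\beta,v)|/\rk V_\beta$. So the proofs of Proposition \ref{prop:equiv} and Lemma \ref{lem:M} (2), (3) apply, with $|\chi|$ in place of $\delta^{\gen}$. Since $f_{[E]}\le f_E$, the functions $v\mapsto M_v(\gamma)$ are finite. They are mutually equivalent seminorms.

Let $\xi=2k-m\in\Xi$, and let $\ch(v)$ be the intersection product $\prod_i\varepsilon_i^{m_i-k_i}$. By \eqref{eq:m}, $M_v(1)\ne0$. The map $\beta\mapsto q^\dagger\beta q$ multiplies intersection numbers of $g$ divisors by $\deg q$. This holds for isogenies, and hence for all $q\in R$. For $q=\sum e^{-s_i}\varepsilon_i$ it gives $F_v(u)=e^{\xi\cdot s}F_v(A(s)u)$. Therefore
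\[
M_v(A(s))=e^{\xi\cdot s}M_v(1).
\]
Choose $\Psi_j$ with $\gamma_{\Psi_j}\to\eta^{-1}$, where $\eta$ is as in \eqref{eq:Jordan}. The classes $\Psi_j(v)/\kappa_{\Psi_j}$ are bounded for our seminorms. So a subsequence converges, modulo their common kernel, to a class $v'$ with $M_{v'}(\gamma)=M_v(\gamma\eta^{-1})$ for all $\gamma$. As in \eqref{eq:orbit}, $M_{\Phi^nv'}(1)$ agrees up to a polynomial factor with
\[
\kappa_\Phi^nM_{v'}(A(n\ell)\eta)=(\kappa_\Phi e^{\xi\cdot\ell})^nM_v(1).
\]
A non-zero growth rate of a seminorm along an orbit of a linear map is the absolute value of an eigenvalue. This proves the first claim.

For fixed $E,E'$ we have $|\chi(E,\Phi^nE')|\le C\delta'(G,\Phi^nG)$ by \eqref{eq:basic}. Hence $\rho(\Phi)\le\lambda(G)\le\max\Lambda(\Phi)\le\rho(\Phi)$.
\end{proof}

\section{The growth rates on an abelian surface}

Let $X$ be a complex abelian surface and $\Phi$ an autoequivalence. Then $N(X)$ is the algebraic Mukai lattice, whose pairing $\langle\;,\;\rangle$ has signature $(2,\rk\NS(X))$. We fix a norm $\|\cdot\|$ on $N(X)_\R$. By Section \ref{sect:computation}, the only possible rates are $\rho:=\rho(\Phi)=\alpha_1\alpha_2$, which occurs, and $\alpha_1/\alpha_2$. They coincide if $\alpha_2=1$.

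\begin{thm}\label{thm:surface}
Assume that $\alpha_2>1$. The following conditions are equivalent.
\begin{enumerate}
\item There is an object $E$ with $\lambda(E)=\alpha_1/\alpha_2$.
\item There is a non-zero $v\in N(X)$ with $\langle v^2\rangle\ge0$ and $\|\Phi^nv\|=o(\rho^n)$.
\item $\rho$ is a quadratic unit or a Salem number.
\end{enumerate}
\end{thm}

We use the following facts on stability conditions.
\begin{enumerate}
\item[(a)] There is a component $\Stab^\dagger(X)$, preserved by all equivalences between abelian surfaces, whose quotient by even shifts is a connected component of the set of central charges $\langle w_1+iw_2,\cdot\rangle$ such that $w_1,w_2$ span a positive definite plane (\cite[Thm. 15.2]{Br}, \cite[Thm. 3.15]{HMS}).
\item[(b)] Semi-stable objects satisfy $\langle v^2\rangle\ge0$ (\cite[\S15]{Br}, \cite{MYY}). Line bundles are stable for every stability condition \cite{FLZ}.
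\item[(c)] If $\langle v^2\rangle>0$, then the stack of semi-stable objects of class $v$ is non-empty. If moreover $v$ is not primitive, then there is no wall of codimension $0$: the objects which are semi-stable on both sides of a wall form a dense open substack on either side (\cite[Lem. 5.3.4, Thm. 5.3.5]{MYY}; see also \cite[\S2]{CNY}).
\end{enumerate}
For a positive definite plane $\Pi\subset N(X)_\R$, we take a stability condition as in (a) such that $w_1,w_2$ is an orthonormal basis of $\Pi$. Let $m_\Pi(E)$ be the mass, that is, the sum of the $|Z(v_i)|$ over the classes $v_i$ of the Harder-Narasimhan factors of $E$. It depends only on $\Pi$ and $E$, and it is continuous in $\Pi$. The masses for two planes are comparable uniformly in $E$. We have $m_{\Phi\Pi}(\Phi E)=m_\Pi(E)$, and by \cite[Prop. 3.4]{Ikeda}
\begin{equation}\label{eq:Ikeda}
m_\Pi(E)\le\delta(G,E)m_\Pi(G).
\end{equation}
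We study the mass as $\Pi$ degenerates. A related degeneration is used in \cite{LR} to compute cohomological rank functions.

\begin{lem}\label{lem:convex}
Let $u,u',w\in N(X)_\R$ satisfy $\langle u^2\rangle=\langle u'^2\rangle=0$, $\langle u,u'\rangle=1/2$, $\langle w^2\rangle=1$ and $w\perp u,u'$. Let $\Pi(s,w)$ be the span of $e^su+e^{-s}u'$ and $w$. For $E\ne0$ we set $m(s):=m_{\Pi(s,w)}(E)$. Then $\log m$ is a convex function of $s$, $m$ is a convex function of $e^s$, and $m(s)\le e^sm(0)$ for $s\ge0$.
\end{lem}

\begin{proof}
Write a class as $v=2a'u+2au'+bw+v_0$, where $v_0$ lies in the negative definite space $\{u,u',w\}^\perp$. The central charge at $s$ satisfies
\begin{equation}\label{eq:Z}
|Z_s(v)|^2=a^2e^{2s}+a'^2e^{-2s}+K,\qquad 2K=\langle v^2\rangle+b^2-\langle v_0^2\rangle .
\end{equation}
If $\langle v^2\rangle\ge0$, then $K\ge0$. So $|Z_s(v)|$ is log-convex in $s$, it is convex in $e^s$, and its logarithmic derivative is at most $1$. Sums of such functions have the same properties.

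Let $v_i$ be the classes of the Harder-Narasimhan factors $E_i$ of $E$ at $s_0$. For $s$ near $s_0$, the phases of the factors of the different $E_i$ lie in disjoint intervals. Hence
\begin{equation}\label{eq:touch}
m(s)=\sum_im_{\Pi(s,w)}(E_i)\ge\sum_i|Z_s(v_i)|,
\end{equation}
with equality at $s_0$. A continuous function is convex if it is locally touched from below by a convex function at every point. This gives both convexity statements. By \eqref{eq:touch} we also have $(\log m)'\le1$ wherever the derivative exists.
\end{proof}

\begin{lem}[{cf. \cite{Yoshida}}]\label{lem:mass}
For fixed $\Pi$, $m_\Pi(E)\asymp\delta(G,E)$ uniformly in $E$.
\end{lem}

\begin{proof}
We first show that $\sum_i\rk H^i(E)\le Cm_\Pi(E)$. Set $c:=\sqrt{(H^2)}$, $u:=(0,0,-c/2)$, $u':=(1/c,0,0)$ and $w:=(0,H/c,0)$. Then $Z_s$ is a positive multiple of $\langle\exp(ie^sH),\cdot\rangle$. The heart $\mathcal A$ is a tilt of the category of coherent sheaves, and is independent of $s$ \cite{Br}. It suffices to treat $\Pi=\Pi(0,w)$ and $E\in\mathcal A$.

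A subobject $F\subset E$ in $\mathcal A$ satisfies $-\operatorname{Re}Z_s(F)\le m(s)$, by the Harder-Narasimhan polygon of $E$. Take $F=H^{-1}(E)[1]$, use $m(s)\le e^sm(0)$, and let $s\to\infty$. We get $c\rk H^{-1}(E)\le2m(0)$. In the same way $|Z_s(E)|\le m(s)$ gives $c|\rk E|\le2m(0)$. This proves the inequality.

We apply it on $\widehat X$ to the objects $\cS(E(-jH))$, $0\le j\le2$. By (a) we obtain $\delta^{\gen}(G,E)\le Cm_\Pi(E)$. The claim follows from Lemma \ref{lem:gen} and \eqref{eq:Ikeda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
The action of $\Phi$ on $H^*(X,\C)$ is a lift to the spin representation of the action of $\gamma_\Phi$ on $H_1(X\times\widehat X,\C)$ \cite{GLO}. So the absolute values of its $16$ eigenvalues are $(\alpha_1^{\pm1}\alpha_1^{\pm1}\alpha_2^{\pm1}\alpha_2^{\pm1})^{1/2}$. Since $\alpha_2>1$, the isometry $\Phi$ of $N(X)$ has exactly one eigenvalue $\theta=\pm\rho$ of absolute value $\rho$, counted with multiplicity.

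Take real eigenvectors $u,u'$ for $\theta^{-1},\theta$. They are isotropic, and we may assume that $\langle u,u'\rangle=1/2$. The space $V:=\{u,u'\}^\perp$ has positive index $1$, and $\|\Phi^{\pm n}|_V\|=o(\rho^n)$. Thus $\|\Phi^nv\|=o(\rho^n)$ if and only if $\langle u,v\rangle=0$.

Let $W\subset N(X)_\Q$ be the irreducible invariant subspace with $u\in W_\R$. For rational $v$, the condition $\langle u,v\rangle=0$ means that $v\in W^\perp$. If $W$ were degenerate, it would be totally isotropic, so $\theta^{-1}$ would be a quadratic unit. Its conjugate would have absolute value $\rho$, which gives $u'\in W_\R$, a contradiction. Hence $W$ is non-degenerate, and $u'\in W_\R$.

(2) $\Leftrightarrow$ (3). Condition (2) says that $W^\perp$ is not negative definite, that is, $W$ has positive index $1$. In this case $W_\R\cap V$ is negative definite. So all conjugates of $\theta$ other than $\theta^{\pm1}$ lie on the unit circle, which gives (3). Otherwise $W_\R\cap V$ has positive index $1$, so $\Phi$ has a real eigenvalue $\theta_1$ on it. Both $\theta_1^{\pm1}$ are conjugates of $\theta$, so $\theta_1\ne\pm1$, and (3) fails.

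(2) $\Rightarrow$ (1). Take a non-primitive integral $v\in W^\perp$ with $\langle v^2\rangle>0$. There are countably many chambers for $v$, and semi-stability is a closed condition on $\Stab^\dagger(X)$. So by (c), a very general semi-stable object $E$ of class $v$ is semi-stable for every stability condition in $\Stab^\dagger(X)$. By Lemma \ref{lem:mass},
\[
\delta(G,\Phi^nE)\asymp m_\Pi(\Phi^nE)=|Z(\Phi^nv)|=o(\rho^n).
\]
Hence $\lambda(E)\ne\rho$ by Theorem \ref{thm:main}.

(1) $\Rightarrow$ (2). Assume that (2) fails, and let $E\ne0$. We fix $w\in V$ with $\langle w^2\rangle=1$, and use the notation of Lemma \ref{lem:convex}. We first prove that $m(s)$ is unbounded for $s\ge0$.

Suppose that it is bounded, and let $v$ be the class of a Harder-Narasimhan factor at some $s\ge0$. Then $a=\langle u,v\rangle\ne0$. By \eqref{eq:Z}, the number $|a'|e^{-s}$ and the component of $v$ in $V$ are bounded independently of $s$. Let $\tilde u$ be a multiple of $u$ whose coordinates are integers of $\Q(\theta)$. One of its Galois conjugates is a multiple of $u'$, and the remaining conjugates different from $\tilde u$ lie in $V_\C$. The norm of $\langle\tilde u,v\rangle$ is a non-zero integer. Hence $|aa'|$, and therefore $|a|e^s$, is bounded below by a positive constant. By \eqref{eq:Z},
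\[
\frac{d^2}{ds^2}|Z_s(v)|\ge\frac{a^2e^{2s}+a'^2e^{-2s}}{|Z_s(v)|}\ge c>0,
\]
where $c$ is independent of $s$. By \eqref{eq:touch}, $m(s)-cs^2/4$ is convex for $s\ge0$. This contradicts the boundedness of $m$.

Since $m$ is unbounded and convex in $e^s$, we have $m(s)\ge c'e^s$ for large $s$, with $c'>0$. Now set $s:=n\log\rho$, $w_n:=\pm\Phi^{-n}w$ with $\langle w_n,w\rangle>0$, and $w_n':=2\langle w_n,w\rangle w-w_n$. If $w_n\ne w$, then there are isotropic $y,y'\in V$ and $x\in\R$ such that
\[
w=y+y',\qquad w_n=e^xy+e^{-x}y',\qquad w_n'=e^{-x}y+e^xy' .
\]
Lemma \ref{lem:convex}, applied to the triple $(y,y',e^su+e^{-s}u')$, gives
\[
m(s)^2\le m_{\Pi(s,w_n)}(E)\,m_{\Pi(s,w_n')}(E).
\]
This also holds if $w_n=w$. By \eqref{eq:Ikeda} and (b), the last factor is at most $C(e^s+\|w_n'\|)=O(\rho^n)$. Since $\Pi(s,w_n)=\Phi^{-n}\Pi(0,w)$, we get $m_{\Pi(0,w)}(\Phi^nE)\ge c''\rho^n$ for large $n$, with $c''>0$. Thus $\lambda(E)=\rho$ for every $E\ne0$, and (1) fails.
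\end{proof}

An autoequivalence is pseudo-Anosov in the sense of \cite{FFHKL} if the masses of all non-zero objects have the same growth rate, and this rate is greater than $1$. By Lemma \ref{lem:mass} we get the following.

\begin{cor}
An autoequivalence $\Phi$ of a complex abelian surface is pseudo-Anosov with respect to $\Stab^\dagger(X)$ if and only if either $\alpha_1>\alpha_2=1$, or $\alpha_2>1$ and $\rho(\Phi)$ is neither a quadratic unit nor a Salem number.
\end{cor}

\begin{rem}
For the equivalences of \cite{Y} whose matrix has trace greater than $2$, both $\alpha_1$ and $\alpha_2$ are the larger eigenvalue $\alpha$ of this matrix. So $\rho=\alpha^2$ is a quadratic unit. The functions $h_t(\Phi,E)$ are exactly $h_t(\Phi)$ and $h_t(\Phi)-2\log\alpha$.
\end{rem}

\section{Appendix}

We prove the estimate used in Proposition \ref{prop:torus}. The passage to a product of projective lines is borrowed from the construction of supernatural bundles by Eisenbud and Schreyer \cite{ES}.

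\begin{prop}\label{prop:appendix}
Let $Y$ be a smooth projective variety of dimension $g$, let $L_1,\dots,L_r$ be very ample line bundles, and let $E\in\D(Y)$. We set
\[
B(x):=\max\{h^*(E\otimes L_1^{a_1}\otimes\dots\otimes L_r^{a_r})\mid a\in\Z^r,\ |a_i|\le x_i\}.
\]
There is a polynomial $p$ with non-negative coefficients, of degree at most $g$ in each variable, such that $C^{-1}p(x)\le B(x)\le Cp(x)$ whenever all $x_i\ge gr$. The constant $C$ depends only on $g$, $r$ and the base field.
\end{prop}

\begin{proof}
Choosing $g+1$ general sections of each $L_i$, we get $\pi:Y\to(\PP^g)^r$ with $\pi^*\cO(a)=\bigotimes L_i^{a_i}$. The quotient map $q:(\PP^1)^g\to\PP^g$ is finite and flat, and $q^*\cO(1)=\cO(1,\dots,1)$. The twists of $q_*\cO(0,1,\dots,g-1)$ by $\cO(-1),\dots,\cO(-g)$ are acyclic by the K\"unneth formula. So this bundle is trivial of rank $g!$, by Beilinson's theorem.

Let $I:=\{1,\dots,r\}\times\{1,\dots,g\}$. For $a\in\R^r$ we define $\tilde a\in\R^I$ by $\tilde a_{(i,j)}:=a_i$. On $(\PP^1)^I$ we set
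\[
E':=(q^{\times r})^*\pi_*E\otimes\cO(0,1,\dots,g-1)^{\boxtimes r},\qquad
\psi(z):=h^*(E'\otimes\cO(z))\quad(z\in\Z^I).
\]
By the projection formula, $(g!)^rB(x)=\max\{\psi(\tilde a)\mid|a_i|\le x_i\}$.

For $S\subset I$, let $c_S$ be the minimum of $h^*(E'\otimes\cO_F)$ over the fibres $F$ of the projection $(\PP^1)^I\to(\PP^1)^S$. It is attained by a general fibre. We write $z^S:=\prod_{j\in S}|z_j|$, and prove the claim for
\[
p(x):=\sum_{S\subset I}c_S\tilde x^S .
\]

Given $z\in\Z^I$, choose general sets $D_j\subset\PP^1$ of $|z_j|$ points. Let $D_S$ be the inverse image of $\prod_{j\in S}D_j$ in $(\PP^1)^I$. It is a \emph{disjoint} union of $z^S$ general fibres, so
\[
h^*(E'\otimes\cO_{D_S})=c_Sz^S .
\]
On $\PP^1$, the sheaves $\cO$, $\cO(z_j)$ and $\cO_{D_j}$ are the terms of a short exact sequence. We take exterior products of these sequences. Then $\cO(z)$ is a successive extension of shifts of the $\cO_{D_S}$, each occurring once. Similarly $\cO_{D_S}$ is a successive extension of shifts of the $\cO(z_T)$, $T\subset S$, each occurring once. Here $z_T$ is obtained from $z$ by replacing the entries outside $T$ by $0$. Therefore
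\begin{equation}\label{eq:two}
\psi(z)\le\sum_{S\subset I}c_Sz^S,\qquad c_Sz^S\le\sum_{T\subset S}\psi(z_T).
\end{equation}
The first inequality gives $B(x)\le p(x)$.

For the other direction, we set $n_i:=\lfloor x_i/(gr)\rfloor\ge x_i/(2gr)$ and $z:=\tilde n$. Let $\mathbf 1:=(1,\dots,1)\in\Z^I$, and let $G_0:=\bigoplus_{l=0}^{gr}\cO(l\mathbf 1)$, which is a split generator. Then $C_0:=\max_T\delta(G_0,\cO(\mathbf 1_T))$ is finite, and depends only on $g$, $r$ and the base field. Let $\varphi$ be the endomorphism of $(\PP^1)^I$ which raises the $j$-th coordinate to the power $z_j$. We have $\varphi^*\cO(\mathbf 1_T)=\cO(z_T)$ and $\varphi^*G_0=\bigoplus_l\cO(lz)$. Since $\varphi^*$ does not increase the complexity, \eqref{eq:basic} gives
\[
\psi(z_T)\le C_0\sum_{l=0}^{gr}\psi(l\tilde n)\le C_0(gr+1)(g!)^rB(x).
\]
By the second inequality in \eqref{eq:two}, we get $p(x)\le(2gr)^{gr}p(n)\le CB(x)$.
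\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} N. Alvarado, G. Pareschi, {\it Semihomogeneous vector bundles, $\Q$-twisted sheaves, duality, and linear systems on abelian varieties}, preprint (2024).

\bibitem{Br} T. Bridgeland, {\it Stability conditions on K3 surfaces}, Duke Math. J. {\bf 141} (2008).

\bibitem{CNY} I. Coskun, H. Nuer, K. Yoshioka, {\it Weak Brill-Noether on abelian surfaces}, arXiv:2408.06095.

\bibitem{DHKK} G. Dimitrov, F. Haiden, L. Katzarkov, M. Kontsevich, {\it Dynamical systems and categories}, Contemp. Math. {\bf 621} (2014).

\bibitem{Fan0} Y.-W. Fan, {\it Entropy of an autoequivalence on Calabi-Yau manifolds}, Math. Res. Lett. {\bf 25} (2018).

\bibitem{Fan} Y.-W. Fan, {\it Categorical dynamics of abelian varieties}, arXiv:2610.02807.

\bibitem{FFHKL} Y.-W. Fan, S. Filip, F. Haiden, L. Katzarkov, Y. Liu, {\it On pseudo-Anosov autoequivalences}, Adv. Math. {\bf 384} (2021).

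\bibitem{FLZ} L. Fu, C. Li, X. Zhao, {\it Stability manifolds of varieties with finite Albanese morphisms}, Trans. Amer. Math. Soc. {\bf 375} (2022).

\bibitem{GLO} V. Golyshev, V. Lunts, D. Orlov, {\it Mirror symmetry for abelian varieties}, J. Algebraic Geom. {\bf 10} (2001).

\bibitem{HMS} D. Huybrechts, E. Macr\`i, P. Stellari, {\it Stability conditions for generic K3 categories}, Compos. Math. {\bf 144} (2008).

\bibitem{Ikeda} A. Ikeda, {\it Mass growth of objects and categorical entropy}, Nagoya Math. J. {\bf 244} (2021).

\bibitem{JP} Z. Jiang, G. Pareschi, {\it Cohomological rank functions on abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 53} (2020).

\bibitem{Kikuta} K. Kikuta, {\it On entropy for autoequivalences of the derived category of curves}, Adv. Math. {\bf 308} (2017).

\bibitem{KT} K. Kikuta, A. Takahashi, {\it On the categorical entropy and the topological entropy}, Int. Math. Res. Not. (2019).

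\bibitem{LR} M. Lahoz, A. Rojas, {\it Chern degree functions}, arXiv:2105.03263.

\bibitem{MYY} H. Minamide, S. Yanagida, K. Yoshioka, {\it The wall-crossing behavior for Bridgeland's stability conditions on abelian and K3 surfaces}, J. Reine Angew. Math. {\bf 735} (2018).

\bibitem{Mu0} S. Mukai, {\it Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. {\bf 18} (1978).

\bibitem{Mu1} S. Mukai, {\it Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. {\bf 81} (1981).

\bibitem{Or1} D. Orlov, {\it Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. {\bf 66} (2002).

\bibitem{Or2} D. Orlov, {\it Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. {\bf 9} (2009).

\bibitem{Po} A. Polishchuk, {\it Phases of Lagrangian-invariant objects in the derived category of an abelian variety}, Kyoto J. Math. {\bf 54} (2014).

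\bibitem{Th} W. Thurston, {\it On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. {\bf 19} (1988).

\bibitem{Yoshida} T. Yoshida, {\it Orbits in stability manifolds and categorical entropy: applications to varieties with finite Albanese morphisms}, arXiv:2609.27377.

\bibitem{Y} K. Yoshioka, {\it Categorical entropy for Fourier-Mukai transforms on generic abelian surfaces}, J. Algebra {\bf 556} (2020), arXiv:1701.04009.

\end{thebibliography}

\end{document}
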